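\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{A}}
\newcommand{\up}{\overline{A}}

\begin{document}

\title{A short proof that stationary DLA is well defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Procaccia, Ye and Zhang that stationary Diffusion Limited Aggregation (SDLA), grown from an infinite line in the upper half plane, is well defined and ergodic. All finite approximations are compared at once, through one Gronwall inequality for discrepancies weighted by a harmonic function. The argument needs no Beurling estimate, and it also yields pathwise uniqueness.
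\end{abstract}

\maketitle

\section{Introduction}

In diffusion limited aggregation (DLA), introduced by Witten and Sander \cite{WS}, a cluster grows at the places where random walks from infinity first meet it. For growth from a line, the rates are given by the stationary harmonic measure of Procaccia and Zhang \cite{PZ}. These rates are unbounded and have infinite range, and the dynamics is not monotone, so the existence of the infinite system is not obvious.

Procaccia, Ye and Zhang \cite{PYZ} constructed this system, the stationary DLA (SDLA), as the limit of the processes $A^n$ grown from segments of length $2n$. They dominate $A^n$ using a Beurling-type bound from \cite{PZ}, count the discrepancies between $A^n$ and $A^{n+1}$, and follow their locations closely enough to apply the Borel--Cantelli lemma. Mu, Procaccia and Zhang \cite{MPZ} adapted this scheme to show that SDLA describes the bulk of DLA grown from a long segment.

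In this paper we replace that analysis by a first moment computation, based on two observations. First, a discrepancy affects distant rates only through a random walk that passes through it. If discrepancies are weighted by a positive harmonic function, then optional stopping controls this effect, and their locations need not be followed. Second, the resulting bound applies to the union and the intersection of the whole family $\{A^m\}_{m\ge n}$. This gives almost sure convergence directly. No rate of convergence is needed, so the trivial linear bound on the harmonic measure suffices.

Several ingredients are borrowed. The coupling, and the idea of splitting a walk at the first discrepancy it meets, come from \cite{PYZ}. The linear bound is in \cite{PZ}, and path counting for DLA goes back to Kesten \cite{Kesten}. Garcia and Kurtz \cite{GK} obtain existence, uniqueness and spatial ergodicity from Poisson-driven equations under a global Lipschitz condition; see also \cite{BKK}. Our Lipschitz constant grows with the height, and we deal with this as in Osgood's uniqueness criterion for differential equations. Weights adapted to a transition kernel appear in Liggett and Spitzer \cite{LS}, and crossed upper and lower bounds are familiar from exact sampling \cite{HN}.

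\section{Statement of Result}

Let $\BH=\{z=(z_1,z_2)\in\BZ^2: z_2\ge0\}$ and $L_k=\BZ\times\{k\}$. The stationary harmonic measure $\harm_B$ is recalled in Section \ref{sec:prelim}, and the equation defining the dynamics is given in Section \ref{sec:coupling}. The first theorem contains \cite[Theorem 1]{PYZ}.

\begin{theorem}\label{thm:main}
Let $A_0=L_0$. Then the SDLA $\{A^\infty_t\}_{t\ge0}$ started from $A_0$ is well defined, in the following sense.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:sdla} has a solution $A^\infty$ started from $A_0$, and it is almost surely unique.
\item Let $A^n$ be the DLA in $\BH$ started from $A_0\cap[-n,n]^2$ and driven by the same Poisson processes. Almost surely, for every finite $K\subset\BH$ and $T<\infty$, and all large $n$, the processes $A^n$ and $A^\infty$ have the same vertices and edges in $K$ throughout $[0,T]$.
\item $A^\infty$ is a time-homogeneous Markov process. In state $B$, an edge $x\to y$ with $x\in B$ and $y\notin B$ is added, together with $y$, at rate $\harm_B(x\to y)$.
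\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:forest}
We prove the theorem for every $A_0\subset\{z\in\BH: z_2\le R\log(2+|z_1|)\}$ with $0<R<\infty$. This covers the logarithmic forests of finite trees in \cite[Remark 1]{PYZ}.
\end{remark}

The second theorem contains \cite[Theorem 2]{PYZ}.

\begin{theorem}\label{thm:ergodic}
The SDLA started from $L_0$ is stationary and mixing under horizontal shifts. In particular, $A^\infty_t$ is ergodic for every $t>0$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $S_j$ be simple random walk on $\BZ^2$, with law $\prob_z$ when $S_0=z$, and let $Y_j$ be its second coordinate. We write $x\sim y$ for neighbors in $\BH$. For $B\subset\BH$ let $\sigma_B=\min\{j\ge0:S_j\in B\cup L_0\}$, which is a.s.\ finite. For $x\sim y$ with $x\in B$ and $y\notin B$, the stationary harmonic measure of the edge $x\to y$ is defined by
$$
\harm_B(x\to y)=\lim_{N\to\infty}\harm_{B,N}(x\to y),\qquad
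\harm_{B,N}(x\to y)=\sum_{z\in L_N\setminus B}\prob_z\left(S_{\sigma_B}=x,\ S_{\sigma_B-1}=y\right).
$$
We use the lattice version of a familiar formula for half-plane hulls (see \cite[Chapter 3]{Lawler}). For $y\in\BH$ put
$$
h_B(y)=y_2-\ev_y[Y_{\sigma_B}].
$$
This function vanishes on $B\cup L_0$.

\begin{lemma}\label{lem:h}
For every $B\subset\BH$ we have $0\le h_B(y)\le y_2$, and $\harm_B(x\to y)=h_B(y)$ for every edge as above. If $B\subset B'$, then
\begin{equation}\label{eq:diff}
h_B(y)-h_{B'}(y)=\ev_y\left[h_B(S_{\sigma_{B'}})\right]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $N\ge1$ and let $g_B(y)=\frac14\ev_y\#\{j<\sigma_B:S_j\in L_N\}$. Removing the last step of the walk and reversing the rest shows that $\harm_{B,N}(x\to y)=g_B(y)$. By gambler's ruin, the walk from $y$ visits $L_N$ before $L_0$ with probability $(y_2\wedge N)/N$, and then makes $4N$ visits on average before hitting $L_0$. So $g_\emptyset(y)=y_2\wedge N$, and the strong Markov property at $\sigma_B$ gives
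$$
0\le g_B(y)=g_\emptyset(y)-\ev_y[g_\emptyset(S_{\sigma_B})]=y_2\wedge N-\ev_y[Y_{\sigma_B}\wedge N].
$$
Letting $N\to\infty$ proves the first two claims. The left side of \eqref{eq:diff} equals $\ev_y[Y_{\sigma_{B'}}-Y_{\sigma_B}]$, so \eqref{eq:diff} is the strong Markov property at $\sigma_{B'}\le\sigma_B$.
\end{proof}

Next we introduce the weight. Let $\rho$ be the hitting time of $L_{-1}$, and put
$$
w(z)=\prob_z\left(S_\rho=(0,-1)\right),\qquad z_2\ge-1.
$$
This function is bounded and nonnegative, and it is positive and harmonic on $\BH$. Hence, for $x,z\in\BH$ and any stopping time $\tau\le\rho$,
\begin{equation}\label{eq:w}
\sum_{y\sim x}w(y)\le4w(x),\qquad \ev_z[w(S_\tau)]=w(z).
\end{equation}

Call a random set $U\subset\BH$ {\bf tame} if there are constants $a>0$ and $C<\infty$ such that
\begin{equation}\label{eq:tame}
\prob(z\in U)\le Ce^{-az_2}(1+|z_1|)^{1/4}\qquad\text{for all }z\in\BH.
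\end{equation}
Clearly $L_0$ is tame. The last factor in \eqref{eq:tame} is there only to admit the sets of Remark \ref{rem:forest}, which are tame with $a=1/(4R)$ and $C=2$.

\begin{lemma}\label{lem:tail}
If $U$ is tame, there are $b>0$ and $C<\infty$ such that for all $M\ge0$,
\begin{equation}\label{eq:tail}
\sum_{z:\,z_2\ge M}(z_2+1)\,w(z)\,\prob(z\in U)\le Ce^{-bM}.
\end{equation}
\end{lemma}

\begin{proof}
By translation invariance $w((j,k))=\prob_{(0,k)}(S_\rho=(-j,-1))$, and on this event $\rho\ge1+|j|$. Under $\prob_{(0,k)}$, the time $\rho$ is a sum of $k+1$ copies of the time needed to descend one level. Therefore
$$
\sum_{z\in L_k}(1+|z_1|)^{1/4}w(z)\le\ev_{(0,k)}[\rho^{1/4}]\le(k+1)\,\ev_{(0,0)}[\rho^{1/4}].
$$
The last expectation is finite, since the first passage time of the one-dimensional walk $Y$ satisfies $\prob_{(0,0)}(\rho>n)=O(n^{-1/2})$. So the sum in \eqref{eq:tail} is at most a constant times $\sum_{k\ge M}(k+1)^2e^{-ak}$, and we may take $b=a/2$.
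\end{proof}

\section{Coupling construction}\label{sec:coupling}

Attach to the directed edges $\vec e$ of $\BH$ independent Poisson point processes $\Pi_{\vec e}$ of unit intensity on $(0,\infty)^2$. A point $(s,u)$ has {\bf time} $s$ and {\bf mark} $u$. Almost surely all the times are distinct. We work with any complete filtration $(\CF_t)$ such that the points with time at most $t$ are $\CF_t$-measurable and the later points are independent of $\CF_t$. The compensation formula says that for predictable processes $0\le f\le g$,
\begin{equation}\label{eq:comp}
\ev\,\#\{(s,u)\in\Pi_{\vec e}: f_s<u\le g_s\}=\ev\int_0^\infty(g_s-f_s)\,ds.
\end{equation}

By Lemma \ref{lem:h}, the growth rate along $x\to y$ in state $B$ should be
$$
r_B(x\to y)=\ind_{x\in B}\,h_B(y).
$$
Let $(A_t)_{t\ge0}$ be an adapted nondecreasing family of subsets of $\BH$. Write $A_{s-}=\bigcup_{v<s}A_v$ for $s>0$, and $A_{0-}=A_0$. We say that $A$ {\bf accepts} the point $(s,u)\in\Pi_{\vec e}$ if $u\le r_{A_{s-}}(\vec e)$. We call $A$ a {\bf solution} if almost surely, for all $t$,
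\begin{equation}\label{eq:sdla}
A_t=A_0\cup\{y: A\text{ accepts a point with time at most $t$ on an edge into }y\}.
\end{equation}
The edge set $E_t$ of the aggregate consists of the edges on which a point has been accepted by time $t$.

If a solution accepts $(s,u)\in\Pi_{x\to y}$, then $x\in A_{s-}$, $y\notin A_{s-}$ and $u\le y_2$. In particular it accepts at most one point on the edges into $y$. We call $s$ the {\bf birth time} of $y$, and $x$ its {\bf parent}. The parent either lies in $A_0$ or is born strictly earlier.

From a finite initial set, a solution can be built one birth at a time (Lemma \ref{lem:finite}). This is the DLA in $\BH$ of \cite{PZ}, and the coupling is that of \cite{PYZ}: a clock of rate $\lambda$ with uniform thinning variables is the part of $\Pi_{\vec e}$ with marks at most $\lambda$.

Both of our theorems will follow from the next one.

\begin{theorem}\label{thm:stable}
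Let $A^1,A^2,\dots$ be solutions driven by the same Poisson processes. Suppose that $\bigcup_nA^n_0$ is tame and that, almost surely, each sequence $\ind_{z\in A^n_0}$ is eventually constant. Then $A^\infty_t=\liminf_nA^n_t$ is a solution. Moreover, almost surely, for every $y\in\BH$ and $T<\infty$, and all large $n$, the processes $A^n$ and $A^\infty$ agree at $y$ and accept the same points on the edges into $y$ throughout $[0,T]$.
\end{theorem}

The proof has three steps, one in each of the next three sections.
\begin{enumerate}[(I)]
\item The union of all the solutions stays tame.
\item A discrepancy at $z$ creates new discrepancy weight at rate at most $20(z_2+1)w(z)$.
\item Gronwall's inequality controls the low sites, and tameness controls the high ones.
\end{enumerate}

\section{Growth of the aggregates}

Call a self-avoiding path $\gamma^0\sim\gamma^1\sim\dots\sim\gamma^m$ {\bf open} in a time interval $I$ if there are points $(s_i,u_i)\in\Pi_{\gamma^{i-1}\to\gamma^i}$, $1\le i\le m$, such that $s_1<\dots<s_m$ lie in $I$ and each $u_i$ is at most the height of $\gamma^i$. In any solution, a line of descent whose births all occur in $I$ is open in $I$. Fix $\eps=e^{-5}/4$.

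\begin{lemma}\label{lem:path}
Let $z\in\BH$, $m\ge1$ and $t\ge0$. The probability that some path of length $m$ starting or ending at $z$ is open in $(t,t+\eps]$ is at most $2e^{z_2-4m}$.
\end{lemma}

\begin{proof}
There are at most $2\cdot4^m$ such paths, and their heights are at most $z_2+m$. The edges of a path carry independent Poisson processes, so the expected number of choices of the points $(s_i,u_i)$ along it is at most $\eps^m(z_2+m)^m/m!\le\eps^me^{z_2+m}$.
\end{proof}

\begin{lemma}\label{lem:finite}
There is a solution started from any finite set.
\end{lemma}

\begin{proof}
In a finite state the total rate is finite, so we may repeatedly wait for the next accepted point and add its site. Suppose that infinitely many births occur in bounded time. By K\"onig's lemma there is then an infinite line of descent with bounded, increasing birth times. All but finitely many of these times lie in one interval $(j\eps,(j+1)\eps]$, with $j$ an integer. So some site $z$ starts arbitrarily long paths that are open in this interval. By Lemma \ref{lem:path}, this has probability zero for each of the countably many pairs $(z,j)$.
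\end{proof}

\begin{lemma}\label{lem:growth}
Let $A^1,A^2,\dots$ be solutions and $U_t=\bigcup_nA^n_t$. If $U_0$ is tame, then so is $U_t$ for every $t$.
\end{lemma}

\begin{proof}
Since $U_t$ increases with $t$, it is enough to assume \eqref{eq:tame} for $U_t$ and prove that $U_{t+\eps}$ is tame. Let $z_2\ge1$ and $m=\lceil z_2/2\rceil$, and let $Q$ be the $\ell^1$ ball of radius $z_2/2$ around $z$.

Suppose that $z\in A^n_{t+\eps}$ for some $n$, while $U_t\cap Q=\emptyset$. Follow parents in $A^n$, starting from $z$. The site $z$ and its first $m-1$ ancestors lie in $Q$, so each of them is born in $(t,t+\eps]$. Hence a path of length $m$ ending at $z$ is open in this interval.

The ball $Q$ has at most $(1+z_2)^2$ sites, and every $v\in Q$ satisfies $v_2\ge z_2/2$ and $1+|v_1|\le(1+z_2)(1+|z_1|)$. By Lemma \ref{lem:path},
$$
\prob(z\in U_{t+\eps})\le\sum_{v\in Q}\prob(v\in U_t)+2e^{-z_2}\le C(1+z_2)^3e^{-az_2/2}(1+|z_1|)^{1/4}+2e^{-z_2}.
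$$
The final bound is trivial for $z_2=0$. Thus $U_{t+\eps}$ is tame, with exponent $\min(a/4,1)$.
\end{proof}

\section{The rate of discrepancies}

For $B\subset B'\subset\BH$ and an edge $\vec e=x\to y$, define the interval
$$
J_{\vec e}(B,B')=\big(\ind_{x\in B}\,h_{B'}(y),\ \ind_{x\in B'}\,h_B(y)\big].
$$
If $B\subset D\subset B'$, then $r_D(\vec e)$ lies between its two endpoints, by \eqref{eq:diff}. So for $u\notin J_{\vec e}(B,B')$, the inequality $u\le r_D(\vec e)$ holds either for all such $D$ or for none. The following bound on the lengths of these intervals is the main estimate of the paper.

\begin{lemma}\label{lem:rate}
For all $B\subset B'\subset\BH$,
$$
\sum_{\vec e=x\to y}w(y)\,|J_{\vec e}(B,B')|\le20\sum_{z\in B'\setminus B}(z_2+1)\,w(z).
$$
\end{lemma}

\begin{proof}
Edges with $x\notin B'$ contribute nothing. If $x\in B'\setminus B$, then the length is $h_B(y)\le x_2+1$. By \eqref{eq:w}, the edges out of such an $x$ contribute at most $4(x_2+1)w(x)$.

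Now let $x\in B$, so that the length is $h_B(y)-h_{B'}(y)$. Let $\tau=\min\{j\ge1:S_j\in B'\cup L_0\}$ and $Z=B'\setminus(B\cup L_0)$. We use \eqref{eq:diff}, recalling that $h_B$ vanishes on $B\cup L_0$ and that $h_B(z)\le z_2$. This gives
$$
\sum_{y\sim x}\big(h_B(y)-h_{B'}(y)\big)\le\sum_{z\in Z}z_2\sum_{y\sim x}\prob_y(S_{\sigma_{B'}}=z)\le4\sum_{z\in Z}z_2\,\prob_x(S_\tau=z),
$$
where the second inequality comes from conditioning on the first step from $x$. Both $x$ and $z$ lie in $B'$, so reversing the path gives $\prob_x(S_\tau=z)=\prob_z(S_\tau=x)$. Also $w(y)\le4w(x)$ for $y\sim x$. Hence the edges out of $B$ contribute at most
$$
16\sum_{z\in Z}z_2\sum_{x\in B}w(x)\,\prob_z(S_\tau=x)\le16\sum_{z\in Z}z_2\,\ev_z[w(S_\tau)]=16\sum_{z\in Z}z_2\,w(z).
$$
The last step is \eqref{eq:w}, which applies because a walk from $z\in Z$ hits $L_0$ before $L_{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}

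Define the predictable envelopes
$$
\lo^n_s=\bigcap_{m\ge n}A^m_{s-},\qquad\up^n_s=\bigcup_{m\ge n}A^m_{s-}.
$$
Call a point $(s,u)\in\Pi_{\vec e}$ {\bf $n$-undecided} if $u\in J_{\vec e}(\lo^n_s,\up^n_s)$. Every other point is accepted either by all the $A^m$ with $m\ge n$ or by none of them. Let
$$
N^n_t(y)=\ind_{y\in\up^n_0\setminus\lo^n_0}+\#\{\text{$n$-undecided points with time at most $t$ on edges into $y$}\}.
$$
This is nonincreasing in $n$, because the envelopes are nested. If $N^n_t(y)=0$, then by \eqref{eq:sdla} all the $A^m$ with $m\ge n$ agree at $y$ throughout $[0,t]$. Consequently
\begin{equation}\label{eq:N}
\prob\big(y\in\up^n_t\setminus\lo^n_t\big)\le\ev N^n_t(y).
\end{equation}

Fix $T<\infty$. By Lemma \ref{lem:growth}, the set $U_T=\bigcup_nA^n_T$ satisfies \eqref{eq:tail} for some $b$ and $C$. We will show that
$$
\phi_n(t)=\sum_{y\in\BH}w(y)\,\ev N^n_t(y)
$$
tends to zero as $n\to\infty$ for every $t\le T$. For $t=0$ this follows from the assumption on the initial sets and dominated convergence, since $\sum_yw(y)\prob(y\in U_T)<\infty$.

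Let $0\le s\le t\le T$ and let $M\ge0$ be an integer. By \eqref{eq:comp} and Lemma \ref{lem:rate},
\begin{align*}
\phi_n(t)&\le\phi_n(s)+20\int_s^t\sum_{z\in\BH}(z_2+1)\,w(z)\,\prob\big(z\in\up^n_v\setminus\lo^n_v\big)\,dv\\
&\le\phi_n(s)+20\int_s^t\big(M\phi_n(v)+Ce^{-bM}\big)\,dv .
\end{align*}
In the second line we used \eqref{eq:N} for the sites with $z_2<M$, and \eqref{eq:tail} with $\up^n_v\subset U_T$ for the others. The case $M=0$ shows that $\phi_n$ is bounded on $[0,T]$, so Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\phi_n(t)\le\big(\phi_n(s)+20CTe^{-bM}\big)\,e^{20M(t-s)}.
\end{equation}
Suppose that $\phi_n(s)\to0$ and $t-s\le b/40$. Then $\limsup_n\phi_n(t)\le20CTe^{-bM/2}$ for every $M$, and so $\phi_n(t)\to0$. Finitely many such steps give $\phi_n(T)\to0$.

Since $w(y)>0$, we get $\ev N^n_T(y)\to0$ for each $y$. These variables are integer valued and nonincreasing in $n$. Hence almost surely, for every $y$ and every integer $T$, we have $N^n_T(y)=0$ for all large $n$.

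It remains to identify the limit. Whenever $N^n_T(y)=0$, the processes $A^m$, $m\ge n$, and $A^\infty$ agree at $y$ throughout $[0,T]$. Thus the left limits converge at each site too, and
$$
\lo^n_s\subset A^\infty_{s-}\subset\up^n_s\qquad\text{for all $n$ and $s$}.
$$
So $A^\infty$ and $A^n$ make the same decision at every point that is not $n$-undecided. When $N^n_T(y)=0$, this covers all points on the edges into $y$ up to time $T$. Equation \eqref{eq:sdla} at the site $y$ therefore passes from $A^n$ to $A^\infty$ on $[0,T]$. As $A^\infty$ is adapted and nondecreasing, it is a solution. \qed

\section{Proof of Theorem \ref{thm:main}: Existence of the SDLA}

We allow any tame $\CF_0$-measurable initial set $A_0$. This includes $L_0$ and the sets of Remark \ref{rem:forest}.

\begin{proof}[Proof of (i) and (ii)]
Apply Theorem \ref{thm:stable} to the solutions $A^n$ started from $A_0\cap[-n,n]^2$, which exist by Lemma \ref{lem:finite}. This gives a solution $A^\infty$ started from $A_0$, and it gives (ii). By construction $A^\infty=\Phi(A_0,\Pi)$ for a fixed measurable map $\Phi$.

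If $A$ and $A'$ are two solutions started from $A_0$, apply Theorem \ref{thm:stable} to the sequence $A,A',A,A',\dots$. It shows that $A=A'$ almost surely.
\end{proof}

\begin{proof}[Proof of (iii)]
Write $A=A^\infty$ and fix $s\ge0$. The process $(A_{s+t})_{t\ge0}$ is a solution for the filtration $(\CF_{s+t})_{t\ge0}$, driven by the family $\Pi^{(s)}$ of points after time $s$, shifted back by $s$. Its initial set $A_s$ is tame by Lemma \ref{lem:growth}. By uniqueness it equals $\Phi(A_s,\Pi^{(s)})$. Since $\Pi^{(s)}$ is a copy of $\Pi$ independent of $\CF_s$, the process $A$ is Markov and time-homogeneous. So is $(A,E)$, because the edges added after time $s$ are also determined by $A_s$ and $\Pi^{(s)}$.

To find the rates, let $\vec e=x\to y$. At most one point of $\Pi_{\vec e}$ is ever accepted, so \eqref{eq:comp} gives
$$
\prob\left(\vec e\in E_{s+\delta}\setminus E_s\mid\CF_s\right)=\ev\left[\int_s^{s+\delta}r_{A_v}(\vec e)\,dv\ \Big|\ \CF_s\right].
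$$
For $v>s$, Lemma \ref{lem:rate} gives
$$
w(y)\,|r_{A_v}(\vec e)-r_{A_s}(\vec e)|\le w(y)\,|J_{\vec e}(A_s,A_v)|\le20\sum_{z\in A_v\setminus A_s}(z_2+1)\,w(z).
$$
The last sum is a.s.\ finite by Lemmas \ref{lem:growth} and \ref{lem:tail}. It tends to zero as $v\downarrow s$, because $A_v\downarrow A_s$. The rates are at most $y_2$, so bounded convergence yields
$$
\lim_{\delta\downarrow0}\frac1\delta\,\prob\left(\vec e\in E_{s+\delta}\setminus E_s\mid\CF_s\right)=r_{A_s}(\vec e)\qquad\text{a.s.}
$$
By Lemma \ref{lem:h}, the right side is $\harm_{A_s}(x\to y)$ when $x\in A_s$ and $y\notin A_s$, and it is zero otherwise.
\end{proof}

\begin{remark}
The summability estimate \cite[Theorem 4]{PYZ} was not needed above, but it can be recovered from \eqref{eq:gronwall} with two known bounds. The first is $\harm_B(x\to y)\le C\sqrt{x_2}$ for connected $B\supset L_0$ and $x\in B\setminus L_0$ \cite[Theorem 1]{PZ}. The second is the Poisson kernel estimate $w((\pm n,0))=O(n^{-2})$ \cite[Section 8.1]{LL}.

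Let $A^n$ be as in Theorem \ref{thm:main}, with $A_0=L_0$. By the first bound, a line of descent of length $m$ from $L_0$ uses only marks at most $C\sqrt m$. Counting paths as in Lemma \ref{lem:path} gives $\prob(z\in U_T)\le\sum_{m\ge z_2}(4CT\sqrt m)^m/m!$, so \eqref{eq:tail} holds for every $b$. Now apply \eqref{eq:gronwall} to the sequence $A^n,A^{n+1},A^{n+1},\dots$, for which $\phi_1(0)=O(n^{-2})$. Take $s=0$, $t=T$ and $M=\lceil2b^{-1}\log n\rceil$. It follows that $A^n$ and $A^{n+1}$ differ in a given finite set by time $T$ with probability $O(n^{-2+40T/b})$, for every $b>0$.
\end{remark}

\section{Proof of Theorem \ref{thm:ergodic}: Ergodicity of the SDLA}

Let $\theta$ be the shift by $(1,0)$. We have $\theta L_0=L_0$ and $r_{\theta B}(\theta\vec e)=r_B(\vec e)$. So $\theta\Phi(L_0,\Pi)$ is a solution started from $L_0$ and driven by $\theta\Pi$, and uniqueness gives
$$
\Phi(L_0,\theta\Pi)=\theta\,\Phi(L_0,\Pi)\qquad\text{a.s.}
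$$
The columns $(\Pi_{x\to y})_{x_1=j}$, $j\in\BZ$, form an i.i.d.\ sequence on which $\theta$ acts as the shift. Thus the whole process $A^\infty$, with its edges, is a factor of an i.i.d.\ sequence. Such a sequence is stationary and mixing, and both properties pass to factors. \qed

\end{document}
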